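\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\CF}{\mathcal F}
\newcommand{\Ltwo}{\mathsf L^2}
\newcommand{\Linf}{\mathsf L^\infty}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Extreme eigenvalues: a short proof]
{Extreme eigenvalues of an integral operator: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of A.\,V.~Sobolev's asymptotic formula
\[
\lambda_\alpha^{(n)}=A_0V_0^2-\mu^{(n)}\alpha^\sigma+o(\alpha^\sigma),
\quad \alpha\to0,
\]
for the top eigenvalues of the operator $V(x)a(\alpha D)V(x)$ in $\Ltwo(\R^d)$.
Here $a$ and $V$ are bounded, vanish at infinity, and have unique power-like
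maxima $A_0$ and $V_0$, and $\mu^{(n)}$ are the eigenvalues of a model operator.
The harder half of the formula is obtained by writing one suitably chosen vector
in two ways, through a function of $x$ and through a function of $D$, and taking
the inner product of the two expressions.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\CF:u\mapsto\hat u$ be the unitary Fourier transform in $\Ltwo(\R^d)$,
$d\ge1$, and write $m(D)=\CF^*m\CF$ for a bounded function $m=m(\xi)$. This note
is about the self-adjoint operators
\[
B_\alpha=V\,a(\alpha D)\,V,\quad \alpha>0,
\]
where $V=V(x)$ and $a=a(\xi)$ are real, bounded, and vanish at infinity. Recall
that
\begin{equation}\label{compact:eq}
m(D)\,w\ \text{ is compact if $m(\xi)$ and $w(x)$ are bounded and vanish at
infinity.}
\end{equation}
Indeed, restricting $m$ and $w$ to large balls approximates this product in norm
by Hilbert--Schmidt operators. Thus $B_\alpha$ is compact. We list its positive
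eigenvalues, with multiplicity, as
$\lambda_\alpha^{(1)}\ge\lambda_\alpha^{(2)}\ge\dots$, and ask how
$\lambda_\alpha^{(n)}$ behaves when $n$ is fixed and $\alpha\to0$.

The question goes back to D.~Slepian and H.\,O.~Pollak \cite{SP} and D.~Slepian
\cite{Slepian}, for whom $a$ and $V$ were indicators of intervals or balls.
H.~Widom \cite{Widom_61,Widom_63} kept an indicator for $V$, but allowed $a$ to
have a power-like maximum. The case of two power-like maxima was settled by
A.\,V.~Sobolev \cite{Sob}, after related work with B.\,S.~Mityagin \cite{MitSob}.
Our aim is to give a simpler proof of the theorem of \cite{Sob}, whose
hypotheses we now recall. Below, $C$ and $c$ stand for positive constants
independent of $\alpha$, pointwise relations hold almost everywhere, and
integrals are taken over $\R^d$.

\begin{cond}\label{aV:cond}
\begin{enumerate}
\item The functions $a,V\in\Linf(\R^d)$ are real and tend to zero at infinity.
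\item Their maximal values $A_0>0$ and $V_0>0$ are reached at the origin only,
that is,
\begin{equation}\label{unique:eq}
\esssup_{|\xi|\ge r}a(\xi)<A_0,\quad \esssup_{|x|\ge r}V(x)<V_0
\quad\text{for every } r>0.
\end{equation}
Moreover, $V\ge-V_0+c$.
\item Near the origin,
\[
a(\xi)=A_0-\Psi_\gamma(\xi)+o(|\xi|^\gamma),\quad
V(x)=V_0-\Phi_\beta(x)+o(|x|^\beta),
\]
where $\Psi_\gamma$ and $\Phi_\beta$ are continuous and positive on
$\R^d\setminus\{0\}$, and homogeneous of degrees $\gamma>0$ and $\beta>0$.
\end{enumerate}
\end{cond}

The model operator $T$ is the self-adjoint operator with the closed quadratic
form
\[
T[u]=V_0^2\int\Psi_\gamma(\xi)|\hat u(\xi)|^2d\xi
+2A_0V_0\int\Phi_\beta(x)|u(x)|^2dx,
\]
whose domain $D[T]$ consists of all $u\in\Ltwo(\R^d)$ for which both integrals
are finite. The spectrum of $T$ is discrete; this is well known, and is also
checked in Remark \ref{discrete:rem}. Let $0<\mu^{(1)}\le\mu^{(2)}\le\dots$ be
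its eigenvalues, and let $\phi^{(1)},\phi^{(2)},\dots$ be corresponding
orthonormal eigenfunctions. Put $\sigma=(\beta^{-1}+\gamma^{-1})^{-1}$.

\begin{thm}[{\cite[Theorem 1.2]{Sob}}]\label{main:thm}
Under Condition \ref{aV:cond}, for each $n\ge1$ the operator $B_\alpha$ has at
least $n$ positive eigenvalues if $\alpha$ is small, and
\begin{equation}\label{main:eq}
\lim_{\alpha\to0}\alpha^{-\sigma}\bigl(A_0V_0^2-\lambda_\alpha^{(n)}\bigr)
=\mu^{(n)}.
\end{equation}
\end{thm}

Some comments are in order.

In \cite{Sob} the functions $\Psi_\gamma$, $\Phi_\beta$ are assumed smooth away
from the origin, which we do not need. The uniqueness of the maxima is stated
there in words, and is used in the form \eqref{unique:eq}, see the proof of
\cite[Lemma 2.4]{Sob}. For continuous $a$ and $V$ this is the usual meaning. For
$\Linf$-functions a merely pointwise reading would make the theorem false, see
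Remark \ref{unique:rem}.

The rescaling, the identity \eqref{H:eq} and the lower bound for
$\lambda_\alpha^{(n)}$ in Section \ref{lower:sect} come from
\cite[Section 2]{Sob}; we reprove them in a shortened form. The simplification
lies in the upper bound. The argument of \cite{Sob}, modelled on
\cite{Widom_61}, localizes the eigenfunctions in $x$ and in $\xi$, deduces their
norm convergence with the help of a lemma from \cite{MitSob}, passes to the
limit in the eigenvalue equation, and identifies the limits by induction on $n$.
None of these steps occurs here. We take a single vector $v_h$ and write it as
$v_h=P_hf_h=Q_hg_h$, where $P_h$ is a function of $x$ and $Q_h$ is a function of
$D$. The identity $\|v_h\|^2=(Q_hP_hf_h,g_h)$ and \eqref{compact:eq} then show
that $v_h$ converges in norm along a subsequence, and the same two
representations bound the form $T$ on the limit.

Deriving convergence of eigenvalues from compactness, lower semicontinuity and
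the variational principle is a standard device in the theory of
$\Gamma$-convergence; see \cite{DM} for that theory and \cite{RR} for a recent
application to a related nonlocal problem. Lemma \ref{two:lem} below is an
abstract relative of Rellich's compactness criterion \cite[Theorem XIII.65]{RS},
see also \cite{Pego}. Compactness of a product of two resolvents plays a similar
part in the work of H.~Neidhardt and V.\,A.~Zagrebnov \cite{NZ} on the
Trotter--Kato formula. No result of these works is used in the proof.

\section{Rescaling. Lower bound for the top eigenvalues}\label{lower:sect}

Dividing $B_\alpha$ and $T$ by $A_0V_0^2$, we may suppose that $A_0=V_0=1$, so
that $a\le1$ and $|V|\le1$. We use $h=\alpha^\sigma$ as the small parameter and
set
\[
W_h(x)=V(h^{1/\beta}x),\quad b_h(\xi)=a(h^{1/\gamma}\xi).
\]
Since $\alpha=h^{1/\beta}h^{1/\gamma}$, a unitary dilation turns $B_\alpha$ into
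$W_hb_h(D)W_h$, and from now on $B_\alpha$ denotes the latter operator. In terms
of the bounded non-negative functions
\[
s_h=h^{-1}(1-W_h^2),\quad k_h=h^{-1}(1-b_h),
\]
we have, on adding and subtracting $\|W_hu\|^2$,
\begin{equation}\label{H:eq}
H_h[u]:=h^{-1}\bigl(\|u\|^2-(B_\alpha u,u)\bigr)
=\|s_h^{1/2}u\|^2+\|k_h^{1/2}\CF(W_hu)\|^2 .
\end{equation}
By Condition \ref{aV:cond}, the functions $1-V(x)$ and $1-V(x)^2$ lie between
two positive multiples of $\min\{|x|^\beta,1\}$, and $1-a(\xi)$ lies between two
positive multiples of $\min\{|\xi|^\gamma,1\}$. Hence
\begin{equation}\label{bounds:eq}
c\le\frac{s_h(x)}{\min\{|x|^\beta,h^{-1}\}}\le C,\quad
c\le\frac{k_h(\xi)}{\min\{|\xi|^\gamma,h^{-1}\}}\le C.
\end{equation}
The expansions at the origin and homogeneity give, as $h\to0$,
\begin{equation}\label{lim:eq}
s_h\to2\Phi_\beta,\quad k_h\to\Psi_\gamma
\quad\text{uniformly on bounded sets.}
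\end{equation}

\begin{lem}\label{lower:lem}
Fix $n\ge1$. For small $h$ the operator $B_\alpha$ has at least $n$ positive
eigenvalues, and the numbers $\nu_h=h^{-1}(1-\lambda_\alpha^{(n)})\ge0$ satisfy
\begin{equation}\label{limsup:eq}
\limsup_{h\to0}\nu_h\le\mu^{(n)}.
\end{equation}
\end{lem}

\begin{proof}
Let $u\in D[T]$. By \eqref{bounds:eq}, \eqref{lim:eq} and dominated convergence,
\[
\|s_h^{1/2}u\|^2+\|k_h^{1/2}\hat u\|^2\to T[u].
\]
Since $k_h\le Ch^{-1}$ and $|1-W_h|\le C\min\{h|x|^\beta,1\}$, dominated
convergence also gives
\[
\|k_h^{1/2}\CF(u-W_hu)\|^2
\le C\int\min\{h|x|^\beta,1\}\,|x|^\beta|u(x)|^2dx\to0.
\]
Thus $H_h[u]\to T[u]$. By polarization, this convergence is uniform on the unit
sphere of the $n$-dimensional space spanned by $\phi^{(1)},\dots,\phi^{(n)}$. On
that sphere $T[u]\le\mu^{(n)}$, and so
$(B_\alpha u,u)\ge1-h\mu^{(n)}-o(h)$. The max-min principle completes the proof.
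\end{proof}

\section{Proof of Theorem \ref{main:thm}}

The upper bound for $\lambda_\alpha^{(n)}$ rests on the following observation.

\begin{lem}\label{two:lem}
Let $P_j\to P$ and $Q_j\to Q$ be norm convergent sequences of bounded
self-adjoint operators in a Hilbert space, and let $QP$ be compact. Suppose that
\[
v_j=P_jf_j=Q_jg_j,
\]
where $f_j\to f$ and $g_j\to g$ weakly. Then $Pf=Qg$, and $v_j$ converges to
this vector in norm.
\end{lem}

\begin{proof}
Taking weak limits in the two representations, we find that $v_j\to v:=Pf=Qg$
weakly. Since $Q_jP_j\to QP$ in norm and $QP$ is compact, $Q_jP_jf_j\to QPf$ in
norm. Therefore
\[
\|v_j\|^2=(Q_jP_jf_j,g_j)\to(QPf,g)=\|v\|^2,
\]
and so $v_j\to v$ in norm.
\end{proof}

We apply the lemma to the operators
\begin{align*}
P_h&=(1+s_h(x))^{-1/2}, & P&=(1+2\Phi_\beta(x))^{-1/2},\\
Q_h&=(1+k_h(D))^{-1/2}, & Q&=(1+\Psi_\gamma(D))^{-1/2}.
\end{align*}
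The product $QP$ is compact by \eqref{compact:eq}. Also,
\begin{equation}\label{norm:eq}
\|P_h-P\|\to0,\quad \|Q_h-Q\|\to0,\quad h\to0.
\end{equation}
Indeed, for any $R>0$ the function $(1+s_h)^{-1/2}$ tends to
$(1+2\Phi_\beta)^{-1/2}$ uniformly on $|x|\le R$, by \eqref{lim:eq}. For $|x|>R$
and $h\le R^{-\beta}$ both functions are at most $CR^{-\beta/2}$, by
\eqref{bounds:eq}. The same reasoning applies to $Q_h$. Finally, by the
definition of the form $T$, a vector $v$ belongs to $D[T]$ exactly when
$v=Pf=Qg$ with some $f,g\in\Ltwo(\R^d)$, and then
\begin{equation}\label{T:eq}
T[v]+2\|v\|^2=\|f\|^2+\|g\|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main:thm}]
In view of Lemma \ref{lower:lem}, the number $\nu=\liminf_{h\to0}\nu_h$ is
finite, and it remains to show that $\nu\ge\mu^{(n)}$.

The eigenfunctions of $B_\alpha$ corresponding to
$\lambda_\alpha^{(1)},\dots,\lambda_\alpha^{(n)}$ span an $n$-dimensional space.
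It contains a unit vector $u_h$ satisfying the $n-1$ linear conditions
\[
v_h:=W_hu_h\perp\phi^{(1)},\dots,\phi^{(n-1)}.
\]
For this vector $(B_\alpha u_h,u_h)\ge\lambda_\alpha^{(n)}$, that is,
$H_h[u_h]\le\nu_h$. Since $|W_h|\le1$ and $b_h\le1$,
\[
1\ge\|v_h\|^2\ge(b_h(D)v_h,v_h)=(B_\alpha u_h,u_h)\ge1-h\nu_h,
\]
so $\|v_h\|\to1$ by \eqref{limsup:eq}. Put $f_h=P_h^{-1}v_h$ and
$g_h=Q_h^{-1}v_h$. As $|v_h|\le|u_h|$, the identity \eqref{H:eq} yields
\begin{align*}
\|f_h\|^2+\|g_h\|^2
&=2\|v_h\|^2+\|s_h^{1/2}v_h\|^2+\|k_h^{1/2}\hat v_h\|^2\\
&\le2+H_h[u_h]\le2+\nu_h.
\end{align*}
Choose a sequence $h\to0$ along which $\nu_h\to\nu$, and $f_h$, $g_h$ converge
weakly to some $f$, $g$. Then $\|f\|^2+\|g\|^2\le2+\nu$. By \eqref{norm:eq} and
Lemma \ref{two:lem}, along this sequence $v_h$ converges in norm to $v=Pf=Qg$.
Thus $v$ is a unit vector in $D[T]$ orthogonal to
$\phi^{(1)},\dots,\phi^{(n-1)}$, and \eqref{T:eq} gives
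\[
\mu^{(n)}\le T[v]=\|f\|^2+\|g\|^2-2\le\nu.
\]
This proves \eqref{main:eq}.
\end{proof}

\begin{rem}\label{discrete:rem}
By \eqref{T:eq} and Lemma \ref{two:lem} with $P_j=P$, $Q_j=Q$, every sequence
bounded in the form norm of $T$ has a subsequence converging in $\Ltwo(\R^d)$.
This is the discreteness of the spectrum of $T$.
\end{rem}

\begin{rem}\label{unique:rem}
Pointwise inequalities cannot replace \eqref{unique:eq}. Take $x_0\ne0$ and
$\beta'>\beta$, and redefine $V$ near $x_0$ so that $V(x_0)=0$ and
$V(x)=V_0-|x-x_0|^{\beta'}$ for small $|x-x_0|>0$. Then still $V(x)<V_0$ for all
$x\ne0$. The proof of Lemma \ref{lower:lem} does not use the lower bounds in
\eqref{bounds:eq}, so it applies with the origin moved to $x_0$. It gives
$A_0V_0^2-\lambda_\alpha^{(n)}=O(\alpha^{\sigma'})$ with
$\sigma'=(1/\beta'+1/\gamma)^{-1}>\sigma$, and \eqref{main:eq} fails.
\end{rem}

\end{document}
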